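\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newcommand{\cG}{\mathcal{G}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\RP}{\mathbb{RP}}
\newcommand{\ad}{\mathrm{ad}}
\newcommand{\Ad}{\mathrm{Ad}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Hol}{\mathrm{Hol}}
\newcommand{\Prin}{\mathrm{Prin}}
\newcommand{\diag}{\mathrm{diag}}
\newcommand{\supp}{\mathrm{supp}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\Si}{\Sigma}
\newcommand{\So}{\Sigma^\circ}
\newcommand{\De}{\Delta}
\newcommand{\Do}{\Delta^\circ}
\newcommand{\ep}{\epsilon}
\newcommand{\ym}[2]{X_{\mathrm{YM}}^{{#1},{#2}}(G)}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lm}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{pro}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}

\begin{document}

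\parskip=0.35\baselineskip

\title[Yang-Mills Connections and Punctured Surfaces]
{Yang-Mills Connections on Closed Surfaces and Flat Connections on Punctured Surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In \cite{HL}, Ho and Liu classified the Yang-Mills connections on a closed
nonorientable surface by representations of the super central extension of its
fundamental group. We give a short proof, the same for all closed surfaces,
by passing to flat connections on the complement of a point.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Fix a compact connected Lie group $G$ with Lie algebra $\fg$.
Atiyah and Bott \cite[Theorem 6.7]{AB} classified the Yang-Mills $G$-connections
on a closed orientable surface $\Si$ by the representations of a central
extension $\Gamma_\bR(\Si)$ of $\pi_1(\Si)$. Ho and Liu
\cite[Theorem 4.6]{HL} did the same for nonorientable $\Si$. Their group
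$\Gamma_\bR(\Si)$ is the {\em super central extension}, in which orientation
reversing loops invert the added one-parameter subgroup. Write $\cN(P)$ for the
set of Yang-Mills connections on a principal $G$-bundle $P$, and $\cG(P)$ and
$\cG_0(P)$ for its gauge group and based gauge group. The two theorems give
bijections
\begin{equation}\label{eqn:main}
\begin{aligned}
\bigcup_{P\in\Prin_G(\Si)}\cN(P)/\cG_0(P)&\cong \Hom(\Gamma_\bR(\Si),G),\\
\bigcup_{P\in\Prin_G(\Si)}\cN(P)/\cG(P)&\cong \Hom(\Gamma_\bR(\Si),G)/G,
\end{aligned}
\end{equation}
where $P$ runs over one bundle from each isomorphism class.

The proof in \cite{AB} builds a universal $\Gamma_\bR(\Si)$-connection out of a
circle bundle. To see that it induces every Yang-Mills connection, one reduces
the structure group to the centralizer of the curvature and applies the structure
theory of compact groups. Morrison \cite{M} gave a second proof for orientable
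surfaces, based on Kobayashi's description of connections as representations of
the path group and on the holonomy theorem. For nonorientable surfaces, Ho and
Liu start from the theorem of Atiyah and Bott on the orientable double cover.
They enlarge the representation variety of the cover to a symmetric one, construct
an involution on it, and compute the fixed locus, with separate calculations for
odd and even Euler characteristic.

In this paper we deduce \eqref{eqn:main} directly from the classification of
{\em flat} connections. A connection $A$ is Yang-Mills when
$F(A)=\phi\,\omega$, where $\omega$ is the area form and $\phi$ is parallel.
Once a point is removed from $\Si$, we have $\omega=d\lambda$, and
$$
A-\phi\lambda\quad\textup{is flat.}
$$
Both $\phi$ and $\lambda$ change sign with the local orientation, so their
product makes sense on any surface. The defining relations of $\Gamma_\bR(\Si)$
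then say just two things: that $\phi$ is single valued, and that $A$ extends over
the missing point. We obtain:
\begin{enumerate}
\item The bijections \eqref{eqn:main}, for every closed connected surface,
including $S^2$ and $\RP^2$, and every metric. The proof uses the
classification of flat connections, the exactness of 2-forms on an open surface,
and Stokes' theorem. It needs no symmetric representation variety, universal
bundle, path group or reduction of structure group, and it proves the theorem of
Atiyah and Bott at the same time. (Section \ref{sec:correspondence})
\item An elementary proof that these bijections are homeomorphisms.
(Section \ref{sec:topology})
\end{enumerate}
The results of \cite{HL} on Morse strata and connected components are not
treated here.

The ingredients have precedents. Describing bundles of nonzero degree by
representations with prescribed central monodromy about a point goes back to
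Narasimhan and Seshadri \cite{NS}. Flat connections with boundary holonomy
$\exp(X)$ make up Jeffrey's extended moduli space \cite{J}, and Ho and Liu note
after their theorem that their varieties lie in such spaces
\cite[Section 4.7]{HL}. Yang-Mills connections are compared with flat connections
on a circle bundle in \cite{FS,BW}, and are constructed explicitly on orientable
surfaces in \cite{S}. The local model $X\lambda$ for a connection with parallel
curvature is also known; see \cite{LN}, and \cite{TZ} for symplectic manifolds.
What we add is the use of the global substitution $A\mapsto A-\phi\lambda$, with
$\phi$ twisted and not assumed central, as the entire proof of \eqref{eqn:main}.
For orientable surfaces the homeomorphism in (2) is known: it can be obtained from
Uhlenbeck's compactness theorem \cite{U} or from Fr\'echet slices, see Diez and
Huebschmann \cite{DH}. We use instead the familiar fact that nearby cocycles
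define isomorphic bundles (compare \cite[Section 3]{U}), and include its proof.

Connections and gauge transformations are smooth throughout, and spaces of
connections carry the $C^\infty$ topology.

Section \ref{sec:flat} fixes conventions and recalls the classification of flat
connections. Section \ref{sec:YM} contains the two computations that we need.
In Section \ref{sec:YMrep} we recall the definition of $\Gamma_\bR(\Si)$ and
prove (1) and (2).

\section{Flat Connections and Representations}\label{sec:flat}

Everything in this section is standard.

\subsection{The punctured surface}\label{sec:punctured}
As in \cite{HL}, $\Si^\ell_0$ is the closed orientable surface of genus
$\ell\geq 0$, and $\Si^\ell_1$, $\Si^\ell_2$ are its connected sums with $\RP^2$
and with the Klein bottle. These are all the closed connected surfaces. Let
$\Si=\Si^\ell_i$. Choose an open coordinate disc $\De\subset\Si$ with center $p$,
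a smaller concentric closed disc $\De'$, and a base point $x_0$ on the circle
$\sigma=\partial\De'$. Put
$$
\So=\Si\setminus\{p\},\qquad \Do=\De\setminus\{p\}.
$$
The group $\pi_1(\Do,x_0)$ is generated by $\sigma$. By the polygon model of
$\Si$, the group $\Pi=\pi_1(\So,x_0)$ is free on generators
$A_1,B_1,\ldots,A_\ell,B_\ell$, together with $C$ if $i=1$ and $D,C$ if $i=2$,
and the loop $\sigma$, suitably directed, represents
$$
R=\prod_{j=1}^\ell[A_j,B_j]\cdot
\begin{cases}
1,& i=0,\\
C^{-2},& i=1,\\
(CDC^{-1}D)^{-1},& i=2.
\end{cases}
$$
The orientation character $\ep:\Pi\to\{\pm1\}$ equals $-1$ on $C$ and $+1$ on the
other generators. We orient $\De$ so that $\sigma$ is the oriented boundary of
$\De'$.

\subsection{Twisted forms}
A {\em twisted} form is a form with values in the orientation line bundle
\cite[Section 7]{BT}. It gives an ordinary form for each local orientation, and
changes sign with that orientation. Equivalently, it is a form on the orientation
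double cover which is odd under the deck transformation. Twisted 2-forms can be
integrated without an orientation, and Stokes' theorem holds for twisted forms.
Twisted sections of a vector bundle are defined in the same way. The product of
two twisted objects is untwisted.

Over $\De$, and in particular at $x_0$, we read twisted objects in the chosen
orientation. Along a path $\gamma$ starting at $x_0$ we read them in the
orientation carried along $\gamma$. This defines $\int_\gamma\theta$ for a
twisted 1-form $\theta$.

\subsection{Holonomy and monodromy}
Let $M\subset\Si$ be a connected open set containing $x_0$, and let $P\to M$ be a
principal $G$-bundle with a connection $A$. A {\em framing} is a point
$u\in P_{x_0}$. The holonomy $h_A(\gamma)\in G$ of a loop $\gamma$ at $x_0$ is
defined by requiring that the horizontal lift from $u$ end at
$u\,h_A(\gamma)^{-1}$. Then $h_A(\gamma\gamma')=h_A(\gamma)h_A(\gamma')$, where
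$\gamma$ is traversed first.

We regard sections of $\ad(P)$ as functions $\phi:P\to\fg$ with
$\phi(vg)=\Ad(g^{-1})\phi(v)$. A twisted section $\phi$ is {\em parallel} if
$d_A\phi=0$, that is, if it is constant along horizontal paths.

\begin{pro}\label{thm:flat}
\begin{enumerate}
\item[(i)] The holonomy of a framed flat bundle over $M$ is a homomorphism
$\rho:\pi_1(M,x_0)\to G$, its monodromy. Every homomorphism occurs, and it
determines the framed flat bundle up to isomorphism. In particular, $\rho$ is
trivial if and only if $P$ has a horizontal section through $u$.
\item[(ii)] For a framed flat bundle with monodromy $\rho$, the map
$\phi\mapsto X=\phi(u)$ is a bijection from the parallel twisted sections of
$\ad(P)$ to the set of $X\in\fg$ such that
\begin{equation}\label{eqn:Ad}
\Ad(\rho(\gamma))X=\ep(\gamma)X\quad\textup{for all }\gamma.
\end{equation}
\end{enumerate}
\end{pro}

\begin{proof}
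Part (i) is the classification of flat connections; see \cite[Section II.9]{KN}
and \cite[Chapter 13]{T}. For (ii), a parallel section is determined by $X$, and
it exists exactly when transport around every loop returns $X$ to itself.
Transport around $\gamma$ takes $u$ to $u\rho(\gamma)^{-1}$ and multiplies the
orientation by $\ep(\gamma)$, so this condition reads
$X=\ep(\gamma)\Ad(\rho(\gamma))X$.
\end{proof}

\section{Yang-Mills Connections and Flat Connections}\label{sec:YM}

In this section we write down the Yang-Mills equation and the substitution which
turns its solutions into flat connections.

\subsection{The Yang-Mills equation}
Fix an invariant inner product on $\fg$ and a metric on $\Si$, scaled to have
area $1$. The area form $\omega$ is a nowhere vanishing twisted 2-form. So the
curvature of a connection $A$ is
$$
F(A)=\phi_A\,\omega
$$
for a unique twisted section $\phi_A$ of $\ad(P)$. The Yang-Mills functional is
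$L(A)=\int_\Si|\phi_A|^2\omega$. (For nonorientable $\Si$, Ho and Liu use the
functional of the pull-back of $A$ to the double cover, which is a constant
multiple of $L$.) The derivative of $L$ in the direction
$a\in\Omega^1(\Si,\ad(P))$ is
$$
2\int_\Si\langle\phi_A,d_Aa\rangle=-2\int_\Si\langle d_A\phi_A\wedge a\rangle.
$$
Hence the critical points, the {\em Yang-Mills connections}, are the solutions of
\begin{equation}\label{eqn:YM}
d_A\phi_A=0.
\end{equation}
We use the same name for solutions of \eqref{eqn:YM} over $\So$.

\subsection{Primitives of the area form}

\begin{lm}\label{thm:primitive}
There are twisted 1-forms $\lambda$ on $\So$ and $\eta$ on $\De$ such that
$$
d\lambda=\omega,\qquad d\eta=\omega,\qquad \int_\sigma(\eta-\lambda)=1.
$$
\end{lm}

\begin{proof}
The Poincar\'e lemma gives $\eta$. The orientation double cover of $\So$ has no
compact component, so its second de Rham cohomology vanishes and $\omega$ has a
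primitive there. Let $\lambda$ be the odd part of this primitive. By Stokes'
theorem on $\De'$ and on the closure of its complement,
$$
\int_\sigma\eta-\int_\sigma\lambda
=\int_{\De'}\omega+\int_{\Si\setminus\De'}\omega=1.
$$
\end{proof}

We fix $\lambda$ and $\eta$ from now on.

\subsection{Shifting a connection by a parallel section}

\begin{lm}\label{thm:shift}
Let $A$ be a connection on a framed bundle $(P,u)$ over $M$, let $\phi$ be a
parallel twisted section of $\ad(P)$, and let $\theta$ be a twisted 1-form on $M$.
Put $A'=A+\phi\,\theta$ and $X=\phi(u)$.
\begin{enumerate}
\item[(i)] We have $d_{A'}\phi=0$ and $F(A')=F(A)+\phi\,d\theta$.
\item[(ii)] If the $A$-horizontal lift from $u$ of a path $\gamma$ ends at $v$,
then the $A'$-horizontal lift ends at $v\exp(-X\int_\gamma\theta)$. In particular,
for a loop $\gamma$,
$$
h_{A'}(\gamma)=\exp\Bigl(X\int_\gamma\theta\Bigr)h_A(\gamma).
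$$
\end{enumerate}
\end{lm}

\begin{proof}
(i) Since $d_A\phi=0$ and $[\phi,\phi]=0$,
\begin{align*}
d_{A'}\phi&=d_A\phi+[\phi,\phi]\,\theta=0,\\
F(A')&=F(A)+d_A(\phi\,\theta)+\tfrac12[\phi,\phi]\,\theta\wedge\theta
=F(A)+\phi\,d\theta.
\end{align*}

(ii) Let $v(t)$ be the $A$-horizontal lift and let
$f(t)=\int_{\gamma|[0,t]}\theta$. The function $\phi$ equals $X$ along $v(t)$,
hence also along $v(t)\exp(-f(t)X)$. On the velocity of the latter curve, the
connection form $A$ takes the value $-f'(t)X$ and $\phi\,\theta$ takes the value
$f'(t)X$. So this curve is $A'$-horizontal.
\end{proof}

\section{Yang-Mills Connections and Representations}\label{sec:YMrep}

\subsection{The super central extension and its representation variety}
The group $\Gamma_\bR(\Si)$ \cite[Sections 4.2 and 4.6]{HL} is generated by $\Pi$
and symbols $J_r$, $r\in\bR$, subject to
$$
J_rJ_{r'}=J_{r+r'},\qquad
\gamma J_r\gamma^{-1}=J_{\ep(\gamma)r}\quad(\gamma\in\Pi),\qquad R=J_1.
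$$
As in \cite{AB,HL}, homomorphisms to $G$ are understood to be continuous in $r$,
so that $J_r\mapsto\exp(rX)$ for a unique $X\in\fg$. Thus
$\Hom(\Gamma_\bR(\Si),G)$ is the set
$$
\ym{\ell}{i}=\{(\rho,X)\in\Hom(\Pi,G)\times\fg\mid
\textup{\eqref{eqn:Ad} holds and }\rho(R)=\exp(X)\},
$$
on which $G$ acts by $g\cdot(\rho,X)=(g\rho g^{-1},\Ad(g)X)$. The values of $\rho$
on the generators make it a subspace of $G^{2\ell+i}\times\fg$. Write
$V=(a_1,b_1,\ldots,a_\ell,b_\ell)$ and $\fm(V)=\prod_j[a_j,b_j]$, and let $G_X$ be
the stabilizer of $X$. We then recognize the varieties of \cite{HL}:
\begin{align*}
\ym{\ell}{0}&=\{(V,X)\mid V\in G_X^{2\ell},\ \fm(V)=\exp(X)\},\\
\ym{\ell}{1}&=\{(V,c,X)\mid V\in G_X^{2\ell},\ \Ad(c)X=-X,\ \fm(V)=\exp(X)c^2\},\\
\ym{\ell}{2}&=\{(V,d,c,X)\mid (V,d)\in G_X^{2\ell+1},\ \Ad(c)X=-X,\\
&\hspace{3.2cm}\fm(V)=\exp(X)cdc^{-1}d\}.
\end{align*}

\subsection{The correspondence}\label{sec:correspondence}
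Let $A$ be a Yang-Mills connection on a framed bundle $(P,u)$ over $\Si$ or over
$\So$, and let $\phi=\phi_A$. By Lemma \ref{thm:shift}(i), the connection
$A^\flat=A-\phi\lambda$ over $\So$ is flat and $\phi$ is parallel for it. Define
$$
\Psi(P,A,u)=(\rho,X),\qquad
\rho=\textup{monodromy of }A^\flat,\qquad X=\phi(u).
$$
For the same reason $A-\phi\eta$ is flat wherever it is defined, and $\phi$ is
parallel for it. Over $\Do$ it equals $A^\flat+\phi(\lambda-\eta)$, so Lemma
\ref{thm:primitive} and Lemma \ref{thm:shift}(ii) give
\begin{equation}\label{eqn:key}
h_{A-\phi\eta}(\sigma)=\exp(-X)\,\rho(R).
\end{equation}

\begin{thm}[Atiyah--Bott for $i=0$, Ho--Liu for $i=1,2$]\label{thm:main}
Let $\Si=\Si^\ell_i$, where $\ell\geq0$ and $i\in\{0,1,2\}$, and fix a framing of
each $P\in\Prin_G(\Si)$. Then $\Psi$ induces bijections
\begin{align*}
\bigcup_{P\in\Prin_G(\Si)}\cN(P)/\cG_0(P)&\cong\ym{\ell}{i}
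=\Hom(\Gamma_\bR(\Si),G),\\
\bigcup_{P\in\Prin_G(\Si)}\cN(P)/\cG(P)&\cong\ym{\ell}{i}/G
=\Hom(\Gamma_\bR(\Si),G)/G,
\end{align*}
the first of which is equivariant for $G\cong\cG(P)/\cG_0(P)$.
\end{thm}

\begin{proof}
Since $G$ is connected, $\cG(P)$ acts transitively on the framings of $P$, with
stabilizer $\cG_0(P)$. So the first union is the set of isomorphism classes of
framed Yang-Mills connections $(P,A,u)$ over $\Si$. Applying to $A$ a gauge
transformation which takes $u$ to $ug$ has the same effect on this class as
replacing $u$ by $ug^{-1}$, and this replaces $(\rho,X)$ by $g\cdot(\rho,X)$.
It therefore suffices to prove the first bijection.

\noindent{\bf 1.} Claim: $\Psi$ takes values in $\ym{\ell}{i}$.

Condition \eqref{eqn:Ad} holds by Proposition \ref{thm:flat}(ii). The connection
$A-\phi\eta$ is flat on the whole disc $\De$, so it has trivial holonomy around
$\sigma$. By \eqref{eqn:key}, $\rho(R)=\exp(X)$.

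\noindent{\bf 2.} Claim: $\Psi$ is injective.

Suppose that $\Psi(P,A,u)=\Psi(P',A',u')$. By Proposition \ref{thm:flat}, there is
an isomorphism $f:P|_{\So}\to P'|_{\So}$ which carries $u$, $A^\flat$, $\phi$ to
$u'$, $(A')^\flat$, $\phi'$. It then carries $A$ to $A'$, and $A-\phi\eta$ to
$A'-\phi'\eta$ over $\Do$. The last two connections are flat on $\De$, so they
have horizontal sections $s$, $s'$ over $\De$ through $u$, $u'$. As $\Do$ is
connected, $f\circ s=s'$ on $\Do$. The formula $f(s(y)g)=s'(y)g$ now extends $f$
smoothly over $p$, and by continuity the extension carries $A$ to $A'$.

\noindent{\bf 3.} Claim: $\Psi$ is surjective.

Let $(\rho,X)\in\ym{\ell}{i}$. Proposition \ref{thm:flat} gives a framed flat
bundle $(P,A^\flat,u)$ over $\So$ with monodromy $\rho$, and a parallel twisted
section $\phi$ with $\phi(u)=X$. Put $A=A^\flat+\phi\lambda$. By Lemma
\ref{thm:shift}(i), $F(A)=\phi\,\omega$ and $d_A\phi=0$. So $A$ is Yang-Mills over
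$\So$ and $\Psi(P,A,u)=(\rho,X)$.

It remains to extend $P$ and $A$ over $p$. Since $\rho(R)=\exp(X)$, equation
\eqref{eqn:key} shows that the flat connection $A-\phi\eta$ on $\Do$ has trivial
monodromy. Let $s$ be its horizontal section through $u$. Then $\phi\circ s=X$,
and hence
$$
s^*A=X\eta\quad\textup{on }\Do.
$$
Glue $\De\times G$ to $P$ by $(y,g)\mapsto s(y)g$, $y\in\Do$. The form $X\eta$ is
smooth on all of $\De$, so $A$ extends smoothly to the resulting bundle over
$\Si$. The extension satisfies \eqref{eqn:YM} by continuity.
\end{proof}

\begin{rem}
The map $r\mapsto J_r$ need not be injective. For $S^2$ we have $J_1=1$. For
$\RP^2$, conjugation by $C$ both fixes and inverts $J_1=C^{-2}$, so $J_2=1$. The
proof uses only the presentation of $\Gamma_\bR(\Si)$, so these two surfaces need
no separate treatment.
\end{rem}

\subsection{Holonomy coordinates and topology}\label{sec:topology}
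The proof of \eqref{eqn:main} is complete. We add two complements. The first is
that the correspondence can be expressed, as in \cite{HL}, through the holonomies
of $A$ itself, with no reference to $\lambda$. Fix piecewise smooth loops
$\gamma_1,\ldots,\gamma_{2\ell+i}$ in $\So$ representing the generators of $\Pi$,
and put
$$
\Hol(P,A,u)=\bigl(h_A(\gamma_1),\ldots,h_A(\gamma_{2\ell+i}),\phi_A(u)\bigr).
$$

\begin{cor}\label{thm:hol}
We have $\Hol=T\circ\Psi$ for a $G$-equivariant homeomorphism $T$ of
$\ym{\ell}{i}$. So Theorem \ref{thm:main} also holds with $\Hol$ in place of
$\Psi$.
\end{cor}

\begin{proof}
By Lemma \ref{thm:shift}(ii), $\Hol=T\circ\Psi$, where $T$ fixes $X$ and multiplies
the $k$-th group coordinate on the left by $\exp(X\int_{\gamma_k}\lambda)$. We
check that multiplying one coordinate by $\exp(tX)$, $t\in\bR$, preserves
$\ym{\ell}{i}$. It preserves \eqref{eqn:Ad}. The element $\exp(tX)$ commutes with
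$a_j$, $b_j$ and $d$, and $c\exp(tX)=\exp(-tX)c$. So in each of the words
$[a_j,b_j]$, $c^2$ and $cdc^{-1}d$ the two new factors cancel. Thus $T$ maps
$\ym{\ell}{i}$ to itself. It is continuous and equivariant, and changing the signs
of the exponents gives its inverse.
\end{proof}

The second complement concerns the topology. We give the unions in
\eqref{eqn:main} the disjoint union of the quotient topologies.

\begin{thm}\label{thm:homeo}
The bijections of Theorem \ref{thm:main} are homeomorphisms.
\end{thm}

\begin{proof}
By equivariance we need only consider the first one. The map $\Hol$ is continuous,
because solutions of a linear differential equation depend continuously on its
coefficients. Hence so is $\Psi=T^{-1}\circ\Hol$. For $z=(\rho,X)\in\ym{\ell}{i}$,
let $(P_z,A_z,u_z)$ be the triple over $\Si$ built in Claim 3 above. Fix $w\in
\ym{\ell}{i}$. To prove that $\Psi^{-1}$ is continuous near $w$, it is enough to
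find isomorphisms $f_z:(P_w,u_w)\to(P_z,u_z)$, for $z$ near $w$, such that
$f_z^*A_z\in\cN(P_w)$ is continuous in $z$. Below, continuity in $z$ refers to
$C^\infty$ convergence on compact sets.

\noindent{\bf 1.} Claim: On a fixed finite open cover of $\Si$, the bundles $P_z$
have local sections whose connection forms and transition functions are continuous
in $z$.

Cover $\Si$ by $U_0=\De$ and open discs $U_1,\ldots,U_n\subset\Si\setminus\De'$.
Let $s_0^z$ be the section $s$ of Claim 3, extended over $p$ by the gluing. For
$j\geq1$ fix a path in $\So$ from $x_0$ to $U_j$. Use it to orient $U_j$ and to
transport $u_z$ to an $A_z^\flat$-horizontal section $s_j^z$ over $U_j$. The
connection forms $\alpha_j^z=(s_j^z)^*A_z$ are $X\eta$ for $j=0$ and $X\lambda$ for
$j\geq1$.

For $y\in U_j\cap\So$, the point $s_j^z(y)$ is the $A_z^\flat$-transport of $u_z$
along a path $\delta_j$ from $x_0$ to $y$, multiplied by $\exp(t_jX)$. Here $t_j=0$
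for $j\geq1$, while $\delta_0$ lies in $\Do$ and $t_0=\int_{\delta_0}(\eta-\lambda)$
by Lemma \ref{thm:shift}(ii). Therefore $s_k^z=s_j^zg_{jk}^z$, where $g^z_{jj}=1$
and
$$
g_{jk}^z(y)=\exp(-t_jX)\,\rho(\delta_j\delta_k^{-1})\exp(t_kX)\qquad(j\neq k).
$$
As $y$ moves in a small disc, we prolong the paths inside that disc. The class of
$\delta_j\delta_k^{-1}$ is then constant, the functions $t_j,t_k$ are smooth, and
none of them depends on $z$. This proves the claim.

\noindent{\bf 2.} Claim: The isomorphisms $f_z$ exist.

Embed $G$ in some $U(N)$, and give the $N\times N$ matrices the Hilbert--Schmidt
norm. Let $\cT$ be a tubular neighborhood of $G$ of small constant radius in the
space of matrices, and let $q:\cT\to G$ be the nearest point projection. Left and
right multiplications by $G$ are isometries, so they preserve $\cT$ and commute
with the smooth map $q$. Choose a partition of unity $\{\chi_k\}$ with
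$\supp\,\chi_k\subset U_k$, and put
$$
m_j^z=\sum_k\chi_k\,g_{jk}^z\,g_{kj}^w\quad\textup{on }U_j.
$$
Then $m_j^w=1$, and the cocycle identities give $m_j^zg_{jk}^w=g_{jk}^zm_k^z$ on
$U_j\cap U_k$. So the condition $m_j^z(y)\in\cT$ does not depend on $j$. For $z$
near $w$ it holds on each compact set $\supp\,\chi_j$, and therefore everywhere.
The maps $e_j^z=q\circ m_j^z:U_j\to G$ are continuous in $z$ and satisfy
$e_j^zg_{jk}^w=g_{jk}^ze_k^z$. Hence
$$
f_z(s_j^w)=s_j^ze_j^z
$$
defines an isomorphism $f_z:P_w\to P_z$. It preserves the framings, since $x_0$
lies only in $U_0$ and so $e_0^z(x_0)=1$. The local forms of $f_z^*A_z$ are
$(e_j^z)^{-1}\alpha_j^ze_j^z+(e_j^z)^{-1}de_j^z$, which are continuous in $z$.
\end{proof}

\begin{ex}
Let $\Si=\RP^2=\Si^0_1$ and $G=SU(2)$. The equations are $\Ad(c)X=-X$ and
$\exp(X)c^2=I$. If $X=0$, then $c=\pm I$. Otherwise we may conjugate $X$ to
$\pi\sqrt{-1}\,\diag(k,-k)$ with $k>0$. The first equation says that $c$ is
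antidiagonal. All such $c$ are conjugate under $G_X$ and have $c^2=-I$, so the
second equation says that $k$ is an odd integer. Up to gauge equivalence there are
thus two flat connections, and one nonflat Yang-Mills connection for each odd
$k>0$.
\end{ex}

\end{document}
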